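\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{\bfseries Optimal {\itshape Wolbachia} releases at finite fecundity: structure of minimizers and replacement threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to schedule a limited stock of {\itshape Wolbachia}-infected mosquitoes, released at a bounded rate, in order to replace a wild population. Almeida, Privat, Strugarek and Vauchelet solved this problem in the limit of infinite fecundity, where the dynamics is scalar, and left the original two-population problem open. We treat the latter. For all bistable parameters, optimal controls have a universally bounded number of arcs, their singular arcs follow an explicit feedback, and a critical stock separates early from late releases over long horizons. Under an explicit lower bound on the fecundity, every optimal control consists of one uninterrupted release, possibly followed by a pause and a terminal burst. This bound is sharp in the biologically relevant range. Finally, the shape of minimizers suggested by earlier simulations is proved when the maximal release rate is large, and disproved when it is small.
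\end{abstract}

\tableofcontents

\section{Introduction}

Some strains of the bacterium {\itshape Wolbachia} reduce the ability of {\itshape Aedes} mosquitoes to transmit dengue. They also induce cytoplasmic incompatibility: eggs of an uninfected female fertilized by an infected male mostly fail to hatch. A large enough release of infected individuals can therefore replace a wild population for good. Since rearing capacities are limited, the timing of the releases matters.

We use the model of Almeida, Privat, Strugarek and Vauchelet \cite{APSV}. The densities $n_1$ of wild and $n_2$ of infected mosquitoes solve
\begin{equation}\label{sys}
\left\{\begin{aligned}
n_1'&=b_1n_1\Big(1-s_h\frac{n_2}{n_1+n_2}\Big)\Big(1-\frac{n_1+n_2}{K}\Big)-d_1n_1, & n_1(0)&=n_1^*,\\
n_2'&=b_2n_2\Big(1-\frac{n_1+n_2}{K}\Big)-d_2n_2+u, & n_2(0)&=0.
\end{aligned}\right.
\end{equation}
Here $b_i,d_i>0$ are birth and death rates, $K$ is the carrying capacity, $s_h\in(0,1]$ is the incompatibility level, $n_i^*=K(1-d_i/b_i)$, and $u$ is the release rate. Throughout, we work in the bistable regime
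\begin{equation}\label{bist}
b_1>d_1,\qquad b_2>d_2,\qquad 1-s_h<\frac{d_1b_2}{d_2b_1}<1 .
\end{equation}
Given a horizon $T$, a maximal rate $M$ and a stock $C\in(0,MT)$, the problem is
\begin{equation}\label{full}\tag{$\mathcal P_{\rm full}$}
\boxed{\ \min\Big\{J(u)=\tfrac12 n_1(T)^2+\tfrac12\big(n_2^*-n_2(T)\big)_+^2\ :\ 0\leq u\leq M,\ \int_0^Tu\leq C\Big\}.\ }
\end{equation}
Minimizers exist \cite[Proposition 2]{APSV}.

When $b_i=b_i^0/\eps$ and $\eps\to0$, this problem reduces to one for a scalar equation. The main theorem of \cite{APSV} solves the reduced problem: the whole stock is released at rate $M$, at the beginning if $C$ exceeds a threshold and at the end if $C$ is below it. Simulations of \eqref{full} in \cite{APSV} show a different picture. The set $\{0<u<M\}$ appears to be a nontrivial interval, and $\{u=M\}$ appears to have two components, attached to $0$ and $T$. The first open question of that paper is the following.
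\begin{center}
{\sl What are the optimal releases when the fecundity is finite?}
\end{center}

Later analytical work has mainly extended the reduced model, to other criteria \cite{ABDP,ABP}, to spatial releases \cite{DHPV,ABPV} and to periodic environments \cite{NNV}. For unreduced replacement models, we know of existence results, optimality systems and simulations \cite{ADPV19,Campo}, but of no description of the minimizers. The closest such description is in \cite{ADPV22}. It concerns the sterile insect technique, where the released population solves a decoupled linear equation.

\bigskip

Our results concern \eqref{full} itself. Theorem \ref{thm:main} describes its minimizers. Its most precise statements use the condition
\begin{equation}\label{H}\tag{H}
b_2\geq d_1+d_2+(1-s_h)\frac{b_1}{b_2}\Big(\frac{d_1}{2}-d_2\Big)_+ .
\end{equation}
The infection usually shortens life, so that $d_1\leq d_2$ and \eqref{H} is just $b_2\geq d_1+d_2$. In the scaling above, \eqref{H} holds for all small $\eps$. Theorem \ref{thm:threshold} establishes the threshold between early and late releases under \eqref{bist} alone. Propositions \ref{prop:small} and \ref{prop:sharp} show that singular arcs do occur and that the assumptions of Theorem \ref{thm:main} cannot be dropped.

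We locate the switchings relative to a turnpike curve in the phase plane. This idea is classical: it goes back to Miele \cite{Miele} and underlies planar synthesis theory \cite{Sussmann,BP}, where analyticity is also used to bound the number of arcs. The main new ingredient is Proposition \ref{prop:key}, by which the singular control changes sign at most once along each turnpike. A comparable single-crossing property serves as a hypothesis for controlled travelling fronts in \cite{BCS}; see \cite{BT} for what happens without it.

\bigskip

Section \ref{sec:plane} studies the phase plane and introduces the singular feedback. Section \ref{sec:analysis} contains the results on \eqref{full} and their proofs. Proposition \ref{prop:key} is proved in Appendix \ref{app}.

\section{Phase plane and singular feedback}\label{sec:plane}

\subsection{The dynamics}

By a change of the units of density and time, we assume in all proofs that $K=1$ and $b_1s_h=1$. Our hypotheses and conclusions are invariant under this change. Write
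\[
x=n_1,\quad y=n_2,\quad x_*=n_1^*,\quad m=n_2^*,\quad b=b_2,\quad k=b_1-1\geq0,
\]
\[
N=x+y,\quad q=x/N,\quad p=1-q,\quad v=1-N,\quad n=N-m,\quad \gamma=y+n .
\]
System \eqref{sys} becomes
\[
x'=-xP,\qquad y'=u-c,\qquad\text{where}\quad P=d_1-v(k+q),\quad c=byn .
\]
We will use the derivatives
\[
A:=P_y=k+\frac qN>0,\qquad P_x=A-\frac vN,\qquad c_y=b\gamma,\qquad c_x=by .
\]
In particular the system is competitive, and for fixed $x>0$ the function $P$ is increasing and concave in $y$, while $c$ is strictly convex in $y$. For $0<x<x_*$, the function $P(x,\cdot)$ has a unique zero $\underline y(x)>0$.

Condition \eqref{bist} gives $m<x_*<1$ and $q_c:=d_1/(1-m)-k\in(0,1)$. A trajectory with $u=0$ is called \emph{free}. The free system has the asymptotically stable states $(x_*,0)$ and $(0,m)$, and a single positive steady state \cite[Lemma 1]{APSV}. We call the latter the saddle. It lies on $\{N=m\}$ and has abscissa $x_c=q_cm$. The formula for $P$ shows that
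\begin{equation}\label{xc}
(P\geq0,\ N\leq m)\Rightarrow x\leq x_c,\qquad (P=0,\ N\geq m)\Rightarrow x\geq x_c .
\end{equation}

Let $\mathcal B$ be the (open) basin of attraction of $(0,m)$ for the free system. The \emph{critical stock} is
\[
C^*(M)=\inf\Big\{\int_0^Su\ :\ S>0,\ 0\leq u\leq M,\ (x(S),y(S))\in\mathcal B\Big\},
\]
with $\inf\emptyset=+\infty$. Let $M_*$ be the maximum of $c$ on the isocline $\{P=0\}$. In the original units, with $\theta=s_h^{-1}\big(1-\frac{d_1b_2}{d_2b_1}\big)$,
\[
M_*=K\max_{0\leq p\leq\theta}\ p\Big(1-\frac{d_1}{b_1(1-s_hp)}\Big)\Big(d_2-\frac{d_1b_2}{b_1(1-s_hp)}\Big).
\]

\begin{lemma}\label{lem:basin}
The set $\{0<x<x_c,\ P\geq0\}$ is contained in $\mathcal B$. Moreover, $C^*(M)<+\infty$ if and only if $M>M_*$.
\end{lemma}

\begin{proof}
Consider a free trajectory starting in this set. Where $P=0$ and $x<x_c$, \eqref{xc} gives $P'=-Ac>0$. Hence $P$ stays nonnegative and $x$ decreases to a limit $x_\infty$. The trajectory is bounded. If $x_\infty>0$, its $\omega$-limit set is the point $(x_\infty,\underline y(x_\infty))$, which would be a steady state other than the saddle. So $x\to0$, and $y'=by(m-x-y)$ gives $y\to m$.

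If $M>M_*$, take $u\equiv M$. Then $P'=A(M-c)>0$ wherever $P=0$, and the same argument gives $P\geq0$ and $x\to0$. Thus the trajectory enters $\mathcal B$. If $M\leq M_*$, there is a point $(x_e,y_e)$ with $x_e>0$, $P=0$ and $c=M$. It is a steady state for $u\equiv M$. By comparison, $x\geq x_e$ at all times whenever $0\leq u\leq M$, so $\mathcal B$ is never reached.
\end{proof}

\subsection{The singular feedback}

Set
\[
g=\frac\gamma N,\qquad j=\frac{g}{NA},\qquad G=qj,\qquad E=\frac{b\gamma P}{A}-c .
\]
Where $\gamma\geq0$, define the \emph{singular feedback}
\begin{equation}\label{U}
\boxed{\ U(x,y)=xP+c-\frac{x\,\big[(1+j)P+gv-An\big]}{2(1+G)} .\ }
\end{equation}

\begin{lemma}\label{lem:U}
Let $\nu=\gamma/A$. Along any trajectory, where $\gamma>0$,
\begin{equation}\label{nuE}
\nu'-x(\nu P_x-y)=\frac{2(1+G)}{A}(u-U),\qquad E'=\frac{2b(1+G)P}{A}(u-U).
\end{equation}
Moreover, if $\ell\geq 1$, $x\leq1$, $N\leq\ell$, $P\geq0$ and $\gamma\geq0$, then $U<(\frac32b_1+b)\ell^2$.
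\end{lemma}

\begin{proof}
We have $\gamma'=2N'+xP$, $\ -\nu A'=xjP+2GN'$ and $Ax(\nu P_x-y)=x(An-gv)$. Since $A\nu'=\gamma'-\nu A'$, we get
\[
A\big[\nu'-x(\nu P_x-y)\big]=2(1+G)N'+x\big[(1+j)P+gv-An\big].
\]
The first identity follows from $N'=u-xP-c$. Differentiating $E=b(\nu P-yn)$ gives $E'=bP[\nu'-x(\nu P_x-y)]$, which yields the second.

For the bound, \eqref{U} gives $U\leq xP+c+\frac12\big(xg(\ell-1)+xA\ell\big)$. It remains to use $xP<b_1\ell$, $c\leq b\ell^2$, $xg\leq2\ell$, $xA=kx+q^2\leq b_1$ and $b_1\geq1$.
\end{proof}

The turnpikes are pieces of level curves of $E$.

\begin{lemma}\label{lem:curve}
For each $h\geq0$ there is $\xi_h\in[0,x_*)$, with $\xi_0=x_c$, such that:
\begin{enumerate}
\item[(a)] there is an analytic function $Y_h>\underline y$ on $(\xi_h,x_*)$ such that $E(x,y)-h$ has the sign of $y-Y_h(x)$ for $y>\underline y(x)$, and $\gamma>0$ on the graph of $Y_h$;
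\item[(b)] no point with $0<x\leq\xi_h$, $P>0$ and $h+c>0$ satisfies $E=h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the set of $x\in(0,x_*)$ such that $h+c(x,y)\leq0$ for some $y\geq\underline y(x)$. Such a point has $N\leq m$. Decreasing $x$ at fixed $N$ then increases $P$ and does not increase $c$. Also, $X$ is closed in $(0,x_*)$, and $X\subset(0,x_c]$ by \eqref{xc}. Hence $X=(0,\xi_h]$, where $\xi_h=0$ if $X$ is empty. The saddle shows that $\xi_0=x_c$.

Fix $x$ and consider $F=(h+c)/P$ for $y>\underline y(x)$. We have $F_y=A(E-h)/P^2$. Suppose that $F$ has a critical point with value $\bar F>0$. The strictly convex function $y\mapsto h+c-\bar FP$ has a double zero there, so it is positive everywhere else. This is impossible if $x\in X$, which proves (b). If $x\notin X$, it shows that every critical point is a strict global minimum. In that case $F$ is positive and tends to $+\infty$ at both ends of its domain, so it has exactly one critical point $Y_h(x)$. There $b\gamma P/A=h+c>0$. Finally, \eqref{nuE} gives $E_y=2b(1+G)P/A>0$, so $Y_h$ is analytic.
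\end{proof}

We write $U_h(x)=U(x,Y_h(x))$. By \eqref{nuE}, this is the release rate that keeps the state on the graph of $Y_h$.

\begin{proposition}\label{prop:key}
Assume \eqref{H}. At every point with $x,y,P,\gamma>0$ and $U=0$, the derivative of $U$ along the free flow is negative. Consequently, for every $h\geq0$,
\begin{equation}\label{once}
U_h(x)\leq0\quad\Longrightarrow\quad U_h<0\ \text{ on }(\xi_h,x).
\end{equation}
\end{proposition}

The first assertion is proved in Appendix \ref{app}. To deduce \eqref{once}, note that at a zero of $U_h$ the free vector field is tangent to the graph of $Y_h$ and has $x'<0$. Hence $U_h'>0$ at each zero of $U_h$.

\paragraph{Interpretation.} Following a turnpike may eventually require removing mosquitoes. Under \eqref{H}, once this happens it remains so. Thus there is no reason to return to the turnpike after a pause.

\section{Analysis of Problem \texorpdfstring{\eqref{full}}{Pfull}}\label{sec:analysis}

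\subsection{Description of minimizers}

Equalities and inequalities involving controls hold almost everywhere, and some of the intervals below may be empty.

\begin{theorem}\label{thm:main}
Assume \eqref{bist}. Let $u$ solve \eqref{full}, and let $[0,t_0]$ be the largest initial interval on which $u=0$.
\begin{enumerate}
\item[(i)] We have $\int_0^Tu=C$, and $n_1$ is strictly decreasing on $[t_0,T]$. The interval $(t_0,T)$ splits into at most $150$ subintervals, on each of which $u=0$, $u=M$, or $u$ is given by the feedback \eqref{U}.
\item[(ii)] If \eqref{H} holds, there are $t_0<t_1\leq t_2\leq T$ such that
\begin{equation}\label{two}
u>0\ \text{ on }(t_0,t_1),\qquad u=0\ \text{ on }(t_1,t_2),\qquad u=M\ \text{ on }(t_2,T).
\end{equation}
\item[(iii)] If \eqref{H} holds and $M\geq(\frac32b_1+b_2)(K+C)^2/K$, there are $u_0\in\{0,M\}$ and $0\leq s_1\leq s_2\leq s_3\leq T$ such that
\[
u=\begin{cases}u_0&\text{on }(0,s_1),\\ U\in(0,M)&\text{on }(s_1,s_2),\\ 0&\text{on }(s_2,s_3),\\ M&\text{on }(s_3,T).\end{cases}
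\]
\end{enumerate}
\end{theorem}

\paragraph{Interpretation.} Under \eqref{H}, an optimal campaign is interrupted at most once. If it resumes, it does so at full rate until the deadline. In case (iii), the set $\{0<u<M\}$ is an interval and each component of $\{u=M\}$ meets $0$ or $T$, as the simulations of \cite{APSV} suggested. The problem then reduces to the choice of $u_0$ and of three times, linked by $\int_0^T u=C$.

Those simulations use $K=b_1=1$, $b_2=0.9$, $d_1=0.27$, $d_2=0.3$, $s_h=0.9$, $M=10$ and $C\leq0.75$. They fall under (iii), since $b_2\geq0.57$ and $2.4\times1.75^2=7.35\leq 10$. Part (ii) also covers all the larger fecundities considered there.

\medskip

We first derive the optimality system. We call \emph{extremal} a control $u\not\equiv0$, $0\leq u\leq M$, for which there is $\Lambda>0$ such that the solution of
\begin{equation}\label{adj}
\begin{aligned}
\mu'&=x(\mu P_x-byw), & \mu(T)&=x(T)^2/\Lambda,\\
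w'&=b\gamma w-A\mu, & w(T)&=(m-y(T))_+/\Lambda
\end{aligned}
\end{equation}
satisfies $u=M$ on $\{w>1\}$ and $u=0$ on $\{w<1\}$. We write $\varphi=w-1$. In reversed time, \eqref{adj} is cooperative. Hence $\mu>0$ on $[0,T]$ and $w>0$ on $[0,T)$.

\begin{lemma}\label{lem:opt}
Every solution of \eqref{full} is an extremal and satisfies $\int_0^Tu=C$. Along an extremal, $w'(t)=0$ implies $\gamma(t)>0$, and
\begin{equation}\label{w2}
w''=2bw(1+G)(u-U)
\end{equation}
holds at each critical point of $w$ near which $u$ is constant. Furthermore, $u=U$ on $\{w=1\}$.
\end{lemma}

\begin{proof}
Let $(\bar\mu,\bar w)$ solve \eqref{adj} with $\Lambda=1$. Then $(\bar\mu/x,-\bar w)$ is the usual adjoint state, and the derivative of $J$ in a direction $\delta u$ is $-\int_0^T\bar w\,\delta u$. So a minimizer $u$ maximizes $\tilde u\mapsto\int_0^T\bar w\tilde u$ over the convex set of admissible controls. Since $\bar w>0$ on $[0,T)$ and $C<MT$, we get $\int_0^Tu=C$, and there is $\Lambda>0$ such that $u=M$ on $\{\bar w>\Lambda\}$ and $u=0$ on $\{\bar w<\Lambda\}$.

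Where $w'=0$ we have $\mu=bw\nu$, so $\gamma>0$. Differentiating the equation for $w$ then gives $w''=bwA[\nu'-x(\nu P_x-y)]$, and \eqref{w2} follows from \eqref{nuE}. Since $w'$ is Lipschitz, $w'=w''=0$ almost everywhere on $\{w=1\}$, and the same computation gives $u=U$ there.
\end{proof}

\begin{lemma}\label{lem:h}
Along an extremal, the constant $h=M\varphi(0)_+\geq0$ satisfies
\begin{equation}\label{ham}
h+wc=\mu P+M\varphi_+\quad\text{on }[0,T].
\end{equation}
Moreover, $P>0$ on $(t_0,T)$ and $N\leq1+\int_0^Tu$. On $(t_0,T)$ we have $h+c>0$ wherever $\varphi\geq0$, and
\begin{equation}\label{phi}
\varphi'=\frac AP\big[(E+u)\varphi+E-h\big].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{adj}, $(\mu P-wc)'=-uw'=-(M\varphi_+)'$. Since $P=c=0$ at $t=0$, this gives \eqref{ham}. As $M\varphi_+=u\varphi$, it can be rewritten as $wy'=h+u-\mu P$. Therefore
\[
P'=-xP_xP+Ay'=-\Big(xP_x+\frac{A\mu}{w}\Big)P+\frac{A(h+u)}{w}\quad\text{on }(0,T).
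\]
This linear equation has a nonnegative source and $P(0)=0$. So $P\geq0$, and $P>0$ on $(t_0,T)$. Then $N'\leq u$ wherever $N\geq m$, which gives the bound on $N$.

On $(t_0,T)$, \eqref{ham} gives $h+wc>0$. If $w\geq1$, this implies $h+c>0$. Finally, \eqref{phi} follows by substituting $\mu=(h+wc-u\varphi)/P$ in the equation for $w$.
\end{proof}

Let $t_h>t_0$ be the first time at which $x=\xi_h$, or $t_h=T$ if there is none. On $(t_0,t_h)$, set $D=y-Y_h(x)$. Then $D'=u-c+xPY_h'(x)$, and this equals $u-U_h(x)$ when $D=0$. Hence $D'=\beta(t)D+u-U_h(x)$ with $\beta$ continuous.

We multiply $\varphi$ and $D$ by positive integrating factors, and call the results $\tilde\varphi$ and $\tilde D$. By \eqref{phi} and Lemmas \ref{lem:curve} and \ref{lem:h}, the following rules hold.
\begin{enumerate}
\item[(R1)] On $(t_0,T)$, $\tilde\varphi'$ is continuous and has the sign of $E-h$.
\item[(R2)] On $(t_0,t_h)$, $E-h$ has the sign of $\tilde D$, and $\tilde D'$ has the sign of $u-U_h(x)$.
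\item[(R3)] On $[t_h,T)$, $E\neq h$ wherever $\varphi\geq0$.
\end{enumerate}
An \emph{arc} is a maximal open interval on which $\varphi>0$ (an $M$-arc), $\varphi<0$ (a $0$-arc) or $\varphi\equiv0$ (a singular arc).

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) By Lemmas \ref{lem:opt} and \ref{lem:h}, it remains to count the arcs.

On $(t_h,T)$, the zeros of $\varphi$ are simple by (R1) and (R3). Suppose that $\varphi\geq0$ and $E\geq h$ at some time in $[t_h,T)$. By (R3), $E>h$ for as long as $\varphi\geq0$, so $\tilde\varphi$ keeps increasing and $\varphi>0$ until $T$. Thus the arcs in $(t_h,T)$ follow the pattern $M,0,M$, possibly with some missing.

Next, $NP$ and $N^2A$ are polynomials of degree at most $2$ in $(x,y)$. The graph of $Y_h$ lies on the curve $b\gamma N(NP)=(c+h)N^2A$, of degree at most $4$. Being an analytic graph, it lies on one irreducible component of this curve. After multiplication by $2(1+G)N^4A$, each of the equations $U=0$ and $U=M$ becomes polynomial of degree at most $6$. By B\'ezout's theorem, either $U_h$ is constant or it takes each of the values $0$ and $M$ at most $24$ times. Since $x$ is strictly decreasing, $(t_0,t_h)$ splits into at most $49$ intervals of the following types.
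\begin{itemize}
\item $U_h(x)\leq0$. Then $\tilde D$ is nondecreasing. So $\tilde\varphi$ is successively strictly decreasing, constant and strictly increasing, possibly with some stages missing. This gives at most three arcs.
\item $U_h(x)\geq M$. This case is symmetric.
\item $0<U_h(x)<M$. On an $M$-arc starting from a zero of $\varphi$, the function $\tilde D$ increases and $\tilde\varphi'$ takes a positive value. From then on $\tilde\varphi'$ stays positive, so $\varphi$ cannot return to $0$ within the interval. The same holds for $0$-arcs, with signs reversed. So the zero set of $\varphi$ is connected, and there are at most three arcs.
\end{itemize}
The total is at most $3\times49+3=150$.

(ii) The first arc after $t_0$ is not a $0$-arc. Let $(t_1,t_2)$ be the first $0$-arc after $t_0$, with $t_1=t_2=T$ if there is none. On $(t_0,t_1)$ we have $u=M$ or $u=U_h(x)\geq0$. By \eqref{once}, $U_h$ has at most one zero, so $u>0$ there. Suppose now that $t_2<T$, so that $\varphi(t_1)=\varphi(t_2)=0$.

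If $t_2\geq t_h$, then $\varphi'(t_2)\geq0$ gives $E(t_2)\geq h$. As seen in (i), $\varphi>0$ on $(t_2,T)$.

If $t_2<t_h$, then by (R1) and (R2) there are $r_1<r_2$ in $(t_1,t_2)$ with $\tilde D(r_1)<0<\tilde D(r_2)$. Since $u=0$ on $(r_1,r_2)$, we have $U_h(x(r))<0$ for some $r$ in this interval. By \eqref{once}, $U_h(x)<0$ on all of $[r,t_h)$, so $\tilde D$ increases there whatever the control. Hence $E>h$ on $[r_2,t_h)$ and $\varphi>0$ on $(t_2,t_h)$. If $t_h<T$, then $\varphi\geq0$ and $E\geq h$ at $t_h$, so again $\varphi>0$ until $T$.

(iii) By Lemma \ref{lem:U} with $\ell=1+C$, we have $U<M$ at every point of the trajectory where $\gamma\geq0$. If $\varphi$ vanished at both ends of an $M$-arc, then $w$ would have an interior maximum on it, at which \eqref{w2} gives $w''>0$. This is absurd, so every $M$-arc starts at $0$ or ends at $T$. Together with (ii), this gives the stated form.
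\end{proof}

\subsection{The threshold between early and late releases}

The next theorem requires neither \eqref{H} nor any condition on $M$. Recall that $C^*(M)$ is finite exactly when $M>M_*$.

\begin{theorem}\label{thm:threshold}
Assume \eqref{bist} and fix $C,M>0$.
\begin{itemize}
\item If $C>C^*(M)$, then $\min J\to0$ as $T\to+\infty$. For $T$ large enough, every solution of \eqref{full} equals $M$ on a nontrivial interval starting at $t=0$.
\item If $C<C^*(M)$, there is $L>C/M$ such that, for all $T\geq L$, every solution of \eqref{full} vanishes on $(0,T-L)$. The optimal value is positive and does not depend on $T\geq L$.
\end{itemize}
\end{theorem}

\paragraph{Interpretation.} The dichotomy found in \cite{APSV} for the reduced problem persists at every fecundity, over long horizons. If the stock suffices for replacement, one should start at once. If it does not, a longer campaign is useless.

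\begin{proof}
By Lemma \ref{lem:h}, optimal trajectories are bounded and Lipschitz uniformly in $T$, and $P$ is uniformly bounded along them.

\smallskip\noindent{\it Case $C>C^*(M)$.} Steering the state into $\mathcal B$ and then taking $u=0$ shows that $\min J\to0$. It suffices to prove that $h>0$ for large $T$, since this means $\varphi(0)>0$. Suppose that $h=0$ for a sequence of minimizers with $T\to+\infty$. Then \eqref{ham} gives $N>m$ on $(t_0,T)$, and
\[
x^2P\leq(m-y)_+\,c\quad\text{at }t=T .
\]
We know that $x(T)\to0$ and $\liminf y(T)\geq m$. Hence $\liminf P(T)\geq P_0$, where $P_0:=P(0,m)=d_1-k(1-m)$ is positive by \eqref{bist}. It follows that $y(T)<m$ for large $T$. Since $(m-y)+n=x$, we get $(m-y)c\leq bmx^2/4$ at time $T$. Therefore $P_0\leq bm/4$.

Once $x\leq\xi_0=x_c$, the arcs follow the pattern $M,0,M$. The $M$-arcs have total length at most $C/M$, so they divide $x$ by a bounded factor. Hence there is a fixed $\bar x\in(0,x_c)$ such that, for large $T$, the level $x=\bar x$ is crossed during the $0$-arc. The remaining length of this arc tends to $+\infty$.

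Passing to a limit, we obtain a free trajectory that starts in $\{x=\bar x,\ P\geq0\}$ and satisfies $N\geq m$ at all times. By Lemma \ref{lem:basin} it converges to $(0,m)$. But $\rho=n/x\geq0$ solves
\[
\rho'=-P+(P-by)\rho ,
\]
and $P-by\to P_0-bm<0$. So $\rho'\leq-P_0/2$ eventually, which is a contradiction.

\smallskip\noindent{\it Case $C<C^*(M)$.} Optimal trajectories avoid $\mathcal B$, so $x\geq x_c$ by Lemma \ref{lem:basin}. This gives the positivity of $\min J$. We show that $T-t_0$ is bounded. Fix a small $\eta>0$.

First, the time spent in $\{x\leq x_*-\eta\}$ is bounded. Otherwise, since $x$ is monotone and $\int u\leq C$, we can find time windows of length tending to $+\infty$ on which both $\int u$ and the variation of $x$ tend to $0$. In the limit we get a free trajectory on which $x$ is constant, with value in $[x_c,x_*-\eta]$. It must be the saddle. Now, from the saddle, an arbitrarily short release at rate $M$ leads into $\{x<x_c,\ P>0\}\subset\mathcal B$. The same release works from nearby points, since $\mathcal B$ is open. This gives $C^*(M)\leq C$, a contradiction.

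Second, consider the times $t>t_0$ at which $x>x_*-\eta$. There $y$ is uniformly small as $\eta\to0$. Indeed, if $y(t)\geq\delta$, then $y\geq\delta/2$ on a preceding interval of length depending only on $\delta$. For small $\eta$, $P$ is bounded below on that interval, which forces $x(t)\leq x_*-\eta$.

At the point $(x_*,0)$ we have $n>0$, $A>0$ and $P_x=b_1$, and
\begin{equation}\label{Ustar}
U_*:=U(x_*,0)=\frac{b_1x_*(x_*-m)}{2(1+G)}>0 .
\end{equation}
For small $\eta$, we thus have $u\geq\min(M,U_*/2)$ outside the $0$-arcs, so the time spent outside them is bounded. On a $0$-arc, $\varrho=(x_*-x)/y$ satisfies
\[
\varrho'=\frac{xP}{y}+bn\varrho,\qquad \max(0,a_1-a_2\varrho)\leq\frac Py\leq a_3-a_4\varrho ,
\]
with positive constants $a_i$. So $\varrho$ is bounded and $\varrho'$ is bounded below by a positive constant. Each $0$-arc therefore spends a bounded time in $\{x>x_*-\eta\}$, and there are at most $150$ of them.

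Hence $T-t_0\leq L$ for some $L>C/M$. Since the initial state is an equilibrium, controls can be delayed without changing $J$. So the optimal values for the horizons $T\geq L$ and $L$ coincide.
\end{proof}

\subsection{On the assumptions of Theorem \ref{thm:main}}

We first show that singular arcs do occur, and that Theorem \ref{thm:main}(iii) fails for small $M$. Recall the constant $U_*$ from \eqref{Ustar}.

\begin{proposition}\label{prop:small}
Assume \eqref{bist} and $b_2\leq b_1$. There is $T_*>0$ with the following property. If $T>T_*$, $M\neq U_*$ and $C$ is small enough, every solution of \eqref{full} is supported on an interval $[t_0,t_1]\subset(0,T)$. On this interval, $u=U\in(0,M)$ if $M>U_*$, and $u=M$ if $M<U_*$.
\end{proposition}

\begin{proof}
As $C\to0$, the state converges uniformly to $(x_*,0)$. So $U\to U_*$, and $\Lambda(\mu,w)$ converges uniformly to the solution of
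\[
\bar\mu'=b_1x_*\bar\mu,\qquad \bar w'=b(x_*-m)\bar w-A_*\bar\mu,\qquad(\bar\mu,\bar w)(T)=(x_*^2,m),
\]
where $A_*=k+1/x_*\geq b_1$. On $(-\infty,T]$, the function $\bar w$ is positive and tends to $0$ at $-\infty$. It satisfies $\bar w'(T)<0$ because $b\leq b_1$, and $\bar w''<0$ at its critical points. So it has a unique maximum point $T-T_*$, where $T_*>0$ does not depend on $T$.

Let $T>T_*$. The set $\{w>1\}$ has measure at most $C/M$, so $\liminf\Lambda\geq\max\bar w$. Hence $\varphi(0)<0$ and $\varphi(T)<0$ for small $C$. Since $U>0$, \eqref{w2} excludes an interior minimum of $w$ on a $0$-arc. Thus $\{\varphi\geq0\}$ is an interval $[t_0,t_1]\subset(0,T)$. If $M>U_*$, \eqref{w2} also excludes $M$-arcs, so $u=U$ on this interval. If $M<U_*$, then $u=U$ is impossible, so $u=M$ on it.
\end{proof}

We now turn to \eqref{H}. When $d_1\leq2d_2$, the next result shows that \eqref{H} is necessary and sufficient for \eqref{two} to hold for all $b_1$, $s_h$, $T$, $C$ and $M$ allowed by \eqref{bist}.

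\begin{proposition}\label{prop:sharp}
Let $d_2<b_2<d_1+d_2$ and $b_1>d_1b_2/d_2$. For every $s_h<1$ close enough to $1$, condition \eqref{bist} holds, and there are $T,C,M$ for which \eqref{full} has a solution that is not of the form \eqref{two}.
\end{proposition}

\begin{proof}
{\it Step 1: choice of a turnpike.} As $s_h\to1$ we have $k\to0$, and $P_0-bm$ tends to $d_1+d_2-b_2>0$. At the point $(0,m)$,
\[
E=E_0:=\frac{bmP_0}{k},\qquad E_y=\frac{2bP_0}{k},\qquad E_x=-\frac{bP_0}{mk^2}+O(1/k).
\]
At the point $(\delta,m+a\delta)$, as $\delta\to0$, we have $E-E_0=\delta(E_x+aE_y)+o(\delta)$. The derivative of $E$ along the free flow there is
\[
\delta\big[-P_0E_x-bm(1+a)E_y\big]+o(\delta).
\]
For $a=-E_x/E_y>0$, the bracket equals $(P_0-bm)|E_x|-bmE_y$, which is positive for small $k$. Fix such a $k$, then a slightly larger $a$, then a small $\delta=\bar x<x_c$. The resulting point satisfies $P>0$, $c>0$ and $h:=E>E_0$, and $U<0$ there by \eqref{nuE}. By Lemma \ref{lem:curve}, $\bar x>\xi_h$ and $U_h(\bar x)<0$.

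\smallskip\noindent{\it Step 2: choice of $M$, $T$ and $C$.} Since $k>0$, we have $E\sim by^2$ as $y\to+\infty$, uniformly for $x\in[0,x_*]$. Choose $\bar y>m$ such that $E>h$ for $y\geq\bar y$. Then take $M>M_*$ so large that:
\begin{itemize}
\item $M\geq c+1$ on $[0,x_*]\times[0,\bar y]$, and $M>U$ at the points of this rectangle where $P,\gamma\geq0$;
\item for $u\equiv M$, $y$ reaches $\bar y$ before $x$ reaches $\bar x$.
\end{itemize}
For $\Lambda>0$, minimize $J(u)+\Lambda\big(\int_0^Tu+hT\big)$ over all $T\geq0$ and $0\leq u\leq M$. A minimizer exists by coercivity in $T$ and weak-star compactness. It minimizes $J$ for its own horizon $T$ and its own stock $C=\int_0^Tu$. By Lemma \ref{lem:basin}, $J(u)\to0$ as $\Lambda\to0$; in particular $x(T)\to0$. For small $\Lambda$, Pontryagin's principle with free final time shows that $u$ is an extremal whose constant in \eqref{ham} is our $h$. Since $h>0$, it starts with an $M$-arc.

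\smallskip\noindent{\it Step 3: there is a pause at $x=\bar x$.} Let $(t',T)$ be the largest final interval on which $u=M$. If it is nonempty, then $w(T)\geq1$, so $y(T)<m$. On this interval $y'\geq1$ wherever $y\leq\bar y$. Hence $y<m$ throughout it, and $T-t'\leq m$. In all cases $x(t')\to0$.

On an $M$-arc, $E=h$ implies $\gamma>0$ and $y<\bar y$, hence $E'>0$ by \eqref{nuE}. By (R1), an $M$-arc on which $E$ exceeds $h$ therefore lasts until $T$. This applies to every $M$-arc that starts from a zero of $\varphi$. So the only $M$-arc before $t'$ is the initial one. On it $E\leq h$, hence $y<\bar y$, and it ends before the time $\bar t$ at which $x=\bar x$. For small $\Lambda$ we have $\bar t<t'$. There is no singular arc near $\bar t$, because $U_h(\bar x)<0$. Thus $u=0$ near $\bar t$, and in particular $C<MT$.

\smallskip\noindent{\it Step 4: the pause ends before $t'$.} Suppose that \eqref{two} holds along a sequence $\Lambda\to0$. Then $u=0$ on $(\bar t,t')$. The states are bounded because $u\leq M$, so $t'-\bar t\to+\infty$. Along a subsequence, the state at time $\bar t$ converges to a point of $\{x=\bar x,\ P\geq0\}\subset\mathcal B$. So $(\bar t,t')$ contains arbitrarily long intervals spent in any given neighbourhood of $(0,m)$. But $0<E_0<h$ and $0<w\leq1$. In a small neighbourhood of $(0,m)$, \eqref{phi} thus gives
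\[
w'=\frac AP(wE-h)\leq-\kappa
\]
for a fixed $\kappa>0$. This is incompatible with $0<w\leq1$ on long intervals.
\end{proof}

\section{Conclusion}

The structure of optimal releases and the threshold between early and late action can both be obtained without passing to infinite fecundity. Several questions are not settled here.

\paragraph{Switching times and uniqueness.} In contrast with the reduced problem, we have no closed formula for the switching times or for $C^*(M)$, and we do not prove uniqueness. Theorem \ref{thm:threshold} does not cover $C=C^*(M)$.

\paragraph{Number of arcs.} The bound $150$ is surely far from optimal. For intermediate $M$, it would be useful to know how often the main release can alternate between $M$ and $U$. We also do not know the best form of \eqref{H} when $d_1>2d_2$.

\paragraph{Other regimes.} The joint limit $\eps\to0$, $M\to+\infty$ and the model with spatial dispersal, both raised in \cite{APSV}, are not addressed.

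\appendix

\section{Proof of Proposition \ref{prop:key}}\label{app}

Set
\[
B=NA=kN+q,\qquad \omega=q/B\in(0,1],\qquad Q=P+\frac cx=P+\frac{bpn}{q}.
\]
Then $g=Bj=p+n/N$ and $G=\omega g\leq j$. By \eqref{U},
\[
\Psi:=\frac{2(1+G)}{x}\,U=2(1+G)Q-(1+j)P-gv+An .
\]
Primes denote derivatives along the free flow. We fix a point with $x,y,P,\gamma>0$ and $\Psi=0$, and we prove that $\Psi'<0$ there.

\paragraph{Step 1: the derivative.} Direct differentiation gives
\begin{gather*}
N'=n'=-v'=-xQ,\qquad q'=q(qQ-P),\qquad P'=q(vP-BQ),\\
g'=q(P-2Q+gQ),\qquad A'=\frac qN(2qQ-P),\\
Q'=P'+\frac{(Q-P)(P-qQ)}{p}-byQ .
\end{gather*}
Since $U=0$, \eqref{nuE} gives $\nu'=xn-\nu qv$. As $j=\nu/N^2$, we get $j'=q(n/N-jv+2jQ)$. Now
\[
\Psi'=2(1+G)Q'+2jQq'+(2qQ-P)j'-(1+j)P'-vg'-gxQ+nA'-AxQ .
\]
Substituting, and using $jB=g$ and $qj=G$, we obtain
\begin{equation}\label{A1}
\frac{\Psi'}{2}=(1+G)Q'+q\Big[jQ(3qQ-2P)+(2qQ-P)\frac nN+v(Q-P-GQ)\Big].
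\end{equation}

\paragraph{Step 2: a decomposition.} If $n\geq0$, then $Q\geq P$. If $n<0$, then $Q<P$ and $v>0$, and $\Psi=0$ gives $2(1+G)Q>(1+j)P\geq(1+G)P$. Thus $Q>0$, the ratio $\tau=P/Q$ lies in $(0,2)$, and $\tau\leq1$ exactly when $n\geq0$. The equation $\Psi=0$ reads
\begin{equation}\label{A2}
gv=QZ+\frac{Bn}{N},\qquad\text{where }Z=2(1+G)-\tau(1+j).
\end{equation}
Let $\sigma=bm-d_1=b_2-d_1-d_2$. Since $d_1=P+v(k+q)$,
\[
by=p(bm+bn)=p\big(P+v(k+q)+\sigma\big)+q(Q-P).
\]
Inserting this in the formula for $Q'$, and using $q+pv=v+qN$, we find
\[
-\frac{Q'}{qQ}=v(1-\tau)+qN+\Gamma+Q\,\Xi ,
\]
where $\Gamma=kN+p(kv+\sigma)/q$ and
\begin{equation}\label{A3}
\Xi=\frac{p\tau}{q}+\frac{(\tau-1)(\tau-1+p^2)}{pq}=p(1+p)+\frac{(\tau-1+p^2)^2}{pq}.
\end{equation}
Hence \eqref{A1} becomes
\[
-\frac{\Psi'}{2qQ}=(1+G)(qN+\Gamma+Q\,\Xi)+(2-\tau)Gv+Q(2j\tau-3G)+(\tau-2q)\frac nN .
\]
By \eqref{A2}, $Gv=\omega QZ+qn/N$. Setting $R=\omega(2-\tau)Z+2j\tau-3G$, we arrive at
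\begin{equation}\label{A4}
-\frac{\Psi'}{2qQ}=(1+G)(qN+\Gamma)+S,\qquad S=Q\big[(1+G)\Xi+R\big]+p\tau\frac nN .
\end{equation}
It remains to show that $\Gamma\geq0$ and $S\geq0$.

\paragraph{Step 3: $\Gamma\geq0$.} Condition \eqref{H} says that $\sigma\geq k(d_1/2-d_2)_+/b$. This settles the case $v\geq0$. Let $v<0$, so that $n>0$ and $P>d_1$. Since $P+vB=d_1-kv^2$, the equation $\Psi=0$ can be written
\[
2GQ+(2Q-P)+An=j(d_1-kv^2).
\]
Hence $2GQ<jd_1$, that is, $qP+pbn=qQ<d_1/2$. As $P>d_1$, this forces $bn<d_1/2$. So $-v=n-d_2/b<(d_1/2-d_2)/b$, and $kv+\sigma\geq0$.

\paragraph{Step 4: $S\geq0$.} The coefficient of $j$ in $R$ is $\tau(2-\omega(2-\tau))>0$, and $j\geq G$. Therefore
\[
R\geq\omega(1+G)(2-\tau)^2-G(3-2\tau)\geq\omega\big[(2-\tau)^2-g(3-2\tau)\big].
\]
Since $(2-\tau)^2-(3-2\tau)=(1-\tau)^2$, we have $R\geq0$ whenever $g\leq1$. There are three cases.
\begin{itemize}
\item If $n\geq0$ and $g\leq1$, every term of $S$ is nonnegative.
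\item If $n\geq0$ and $g>1$, then $\tau\leq1$, $g<1+p$ and $G>\omega$. The second form of \eqref{A3} gives $(1+G)\Xi\geq2\omega p$. Hence
\[
(1+G)\Xi+R\geq\omega\big[2p+(2-\tau)^2-(1+p)(3-2\tau)\big]=\omega\big[(1-\tau)^2-p(1-2\tau)\big].
\]
This is nonnegative, because $1-2\tau\leq(1-\tau)^2$ and $0<p<1$.
\item If $n<0$, then $g<1$, so $R\geq0$. Also $v>0$ and $\tau>1$. From \eqref{A2} and $j\geq G$,
\[
\frac{q|n|}{N}\leq\frac{B|n|}{N}\leq QZ\leq Q(1+G)(2-\tau)\leq Q(1+G).
\]
The first form of \eqref{A3} gives $\Xi\geq p\tau/q$. Hence $p\tau|n|/N\leq Q(1+G)\Xi$.
\end{itemize}
In each case $S\geq0$, and \eqref{A4} yields $\Psi'\leq-2q^2NQ<0$. \qed

\begin{thebibliography}{99}

\bibitem{ABDP} L. Almeida, J. Bellver Arnau, M. Duprez, Y. Privat. Minimal cost-time strategies for population replacement using the IIT. arXiv:2004.02469.

\bibitem{ABPV} L. Almeida, J. Bellver Arnau, G. Peltier, N. Vauchelet. Optimal strategies for {\itshape Wolbachia} mosquito replacement technique: influence of the carrying capacity on spatial releases. arXiv:2309.04192.

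\bibitem{ABP} L. Almeida, J. Bellver Arnau, Y. Privat. Optimal control strategies for bistable ODE equations: application to mosquito population replacement. {\it Appl. Math. Optim.} 87, 2023.

\bibitem{ADPV19} L. Almeida, M. Duprez, Y. Privat, N. Vauchelet. Mosquito population control strategies for fighting against arboviruses. {\it Math. Biosci. Eng.} 16:6274--6297, 2019.

\bibitem{ADPV22} L. Almeida, M. Duprez, Y. Privat, N. Vauchelet. Optimal control strategies for the sterile mosquitoes technique. {\it J. Differential Equations} 311:229--266, 2022.

\bibitem{APSV} L. Almeida, Y. Privat, M. Strugarek, N. Vauchelet. Optimal releases for population replacement strategies: application to {\itshape Wolbachia}. {\it SIAM J. Math. Anal.} 51:3170--3194, 2019. Statement numbers refer to arXiv:1909.02727.

\bibitem{BT} S. Bianchini, C. Trifone. Some counterexamples concerning a model of eradication of invasive species. arXiv:2610.11604.

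\bibitem{BP} U. Boscain, B. Piccoli. {\it Optimal Syntheses for Control Systems on 2-D Manifolds}. Springer, 2004.

\bibitem{BCS} A. Bressan, M. T. Chiri, N. Salehi. On the optimal control of propagation fronts. {\it Math. Models Methods Appl. Sci.} 32:1109--1140, 2022.

\bibitem{Campo} D. E. Campo-Duarte, O. Vasilieva, D. Cardona-Salgado, M. Svinin. Optimal control approach for establishing {\itshape wMelPop Wolbachia} infection among wild {\itshape Aedes aegypti} populations. {\it J. Math. Biol.} 76:1907--1950, 2018.

\bibitem{DHPV} M. Duprez, R. H\'elie, Y. Privat, N. Vauchelet. Optimization of spatial control strategies for population replacement, application to {\itshape Wolbachia}. {\it ESAIM Control Optim. Calc. Var.} 27, article 74, 2021.

\bibitem{Miele} A. Miele. Extremization of linear integrals by Green's theorem. In {\it Optimization Techniques} (G. Leitmann, ed.), Academic Press, 1962.

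\bibitem{NNV} G. Nadin, D. Nahmani, N. Vauchelet. Optimal Dirac controls for time-periodic bistable ODEs, application to population replacement. arXiv:2601.08630.

\bibitem{Sussmann} H. J. Sussmann. The structure of time-optimal trajectories for single-input systems in the plane: the general real analytic case. {\it SIAM J. Control Optim.} 25:868--904, 1987.

\end{thebibliography}

\end{document}
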